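\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\G}{\mathbf{G}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\title{A product formula for the $b$-functions of semi-invariants of quivers}
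\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the $b$-function, in one or several variables, of every multiplicity-free semi-invariant of every quiver. This includes all prehomogeneous dimension vectors of wild quivers. The formula is a product over an explicit finite set of real roots, and the same product gives the Igusa zeta function. We deduce the strong monodromy conjecture for these zeta functions, and a numerical criterion for nullcones to have rational singularities. We also prove that the castling relation for $b$-functions needs no multiplicity assumption.
\end{abstract}

\section*{Introduction}

Semi-invariants of prehomogeneous vector spaces are a classical source of explicit $b$-functions (see \cite{kimura}). For quivers, type $A$ was settled in \cite{sugi}, and some discriminants were treated in \cite{gs,seven}. L\H{o}rincz \cite{L1} related the $b$-functions of castling transforms with multiplicity-free weights. From this he obtained a recursive procedure for the semi-invariants that are reducible by reflections, which include those of Dynkin quivers and of prehomogeneous dimension vectors of extended Dynkin quivers. His slice method \cite{L3} reaches further cases. To our knowledge wild quivers remained open in general. The last example of \cite{L1} is a prehomogeneous space on which reflections do not give the $b$-function of several variables.

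The model for what follows is Cayley's identity $\det(\partial)\det^{s+1}=(s+1)\cdots(s+c)\det^s$, which belongs to the quiver $1\to 2$ with dimension vector $(c,c)$. Let $\gamma$ be a real Schur root of any quiver without oriented cycles. Write $\langle\,,\rangle$ for the Euler form and $(\,,)$ for its symmetrization, and consider the finite set
\begin{equation}\label{eq:Phi}
\Phi(\gamma)=\{\rho \text{ a positive real root} \mid \rho\le(\gamma,\rho)\gamma,\ \langle\gamma,\rho\rangle\le 0\}.
\end{equation}
We prove that a semi-invariant $f$ of character $\chi$ on $\Rep(Q,c\gamma)$ has, up to a constant factor,
$$b_f(s)=\prod_{\rho\in\Phi(\gamma)}\ \prod_{i=1-c\langle\gamma,\rho\rangle}^{c\langle\rho,\gamma\rangle}\ \prod_{t=0}^{\chi(\rho)-1}\big(\chi(\rho)s+i+t\big).$$
Our main result, Theorem \ref{thm:main}, is the corresponding formula for every dimension vector and every multiplicity-free tuple of semi-invariants.

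In Section \ref{sec:b} we express $b$-functions through Gaussian integrals.

In Section \ref{sec:cast} we prove the castling relation for the Bernstein--Sato ideals of arbitrary semi-invariants (Theorem \ref{thm:castle}). It was known for regular prehomogeneous spaces \cite{kimura,saoc}, and under multiplicity-free hypotheses \cite{L1,L4}. For the analogues for zeta functions, due to Igusa and Loeser, see \cite{loeser}.

In Section \ref{sec:quiv} we attach exceptional sequences to multiplicity-free semi-invariants.

In Section \ref{sec:main} we prove the product formula and complete the example of \cite{L1}. The proof does not use castling. It combines Schofield induction with a cocycle on the Weyl group modelled on the Gindikin--Karpelevich formula, and it treats the complex and non-archimedean integrals together.

In Section \ref{sec:app} we turn to the monodromy conjecture and to zero sets. For large multiplicities, the nullcone of a prehomogeneous dimension vector is an irreducible complete intersection \cite{rz} and is reduced \cite{L2}. Rational singularities were obtained in \cite{L2} for hypersurfaces in tame type and in some other special cases. We prove them for large multiplicities for every quiver without oriented cycles, as a consequence of an exact criterion (Theorem \ref{thm:rat}).

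\begin{notation}
We let $\N=\{0,1,2,\dots\}$ and fix $\ul m\in\N^l$. Adopting the symbol of \cite{L1}, for $\ul d\in\N^l$ and integers $0\le a\le b$ we put
$$[s]^{\ul d}_{a,b}=\prod_{i=a+1}^{b}\ \prod_{t=0}^{\ul d\cdot\ul m-1}(\ul d\cdot\ul s+i+t)\in\C[s_1,\dots,s_l],\qquad [s]^{\ul d}_b=[s]^{\ul d}_{0,b}.$$
For $l=1$ we take $m=1$, and we omit the superscript when $d=1$.
\end{notation}

\section{$b$-functions and Gaussian integrals}\label{sec:b}

Let $\ul f=(f_1,\dots,f_l)$ be non-zero polynomials on $V=\C^N$, and let $D_V$ be the Weyl algebra. The Bernstein--Sato ideal $B_{\ul m}(\ul f)$ consists of the $b\in\C[\ul s]$ such that
\begin{equation}\label{eq:bs}
P(\ul s)\,\ul f^{\ul s+\ul m}=b(\ul s)\,\ul f^{\ul s}\quad\text{for some }P\in D_V[\ul s].
\end{equation}
It suffices to check such an identity for all $\ul s\in\N^l$. For $l=m=1$, the monic generator is the $b$-function $b_f$.

Let a connected reductive group $G$ act on $V$, with a maximal compact subgroup acting by unitary matrices. A \emph{semi-invariant of character} $\chi$ is a polynomial with $f(gv)=\chi(g)f(v)$. In the convention of \cite{L1}, its weight is the inverse of $\chi$. A tuple of non-zero semi-invariants is \emph{multiplicity-free} if, for each $\ul s\in\N^l$, the semi-invariants with the same character as $\ul f^{\ul s}$ are its scalar multiples. This holds if and only if it holds for the single polynomial $f_1\cdots f_l$. It is automatic when $G$ has a dense orbit.

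Let $\mu$ be the product of the probability measures $\pi^{-1}e^{-z\bar z}d^2z$, and put $(g\,|\,h)=\int g\bar h\,d\mu$. The adjoint of multiplication by $f$ is $\bar f(\partial)$, where $\bar f$ has the conjugate coefficients. The next lemma is essentially classical (see \cite[Section 1]{L1} and \cite[Chapter 6]{igusa}).

\begin{lemma}\label{lem:gauss}
Let $\ul f$ be multiplicity-free. There is a polynomial $b_{\ul m}(\ul s)$ with $\bar{\ul f}^{\ul m}(\partial)\ul f^{\ul s+\ul m}=b_{\ul m}(\ul s)\ul f^{\ul s}$. It generates $B_{\ul m}(\ul f)$, and
$$b_{\ul m}(\ul s)=\|\ul f^{\ul s+\ul m}\|^2/\|\ul f^{\ul s}\|^2>0\qquad(\ul s\in\N^l).$$
\end{lemma}

\begin{proof}
The polynomial $\bar{\ul f}^{\ul m}(\partial)\ul f^{\ul s+\ul m}$ has the character of $\ul f^{\ul s}$, so it is a multiple of it. Evaluating at a point where no $f_u$ vanishes shows that the coefficient is polynomial in $\ul s$. Pairing with $\ul f^{\ul s}$ gives the displayed formula.

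In \eqref{eq:bs} we may project $P$ to the operators whose character is inverse to that of $\ul f^{\ul m}$. Then, as above, its adjoint satisfies $P(\ul s)^\dagger\ul f^{\ul s}=a(\ul s)\ul f^{\ul s+\ul m}$ for a polynomial $a$. Pairing \eqref{eq:bs} with $\ul f^{\ul s}$ gives $b=\bar a\,b_{\ul m}$.
\end{proof}

\section{Castling transforms of arbitrary semi-invariants}\label{sec:cast}

Let $r_1+r_2=n$, let $X_i$ be the space of $n\times r_i$ matrices, and let $W$ be any vector space. Let $A_k\subset\C[X_1]$ be the span of the products of $k$ maximal minors $x_I$. This is the space of $\GL_{r_1}$-semi-invariants of character $\det^k$. Define $A'_k\subset\C[X_2]$ in the same way from the minors $y_J$, an empty minor being $1$.

Let $\SL_n$ act on $X_1$ in the standard way and on $X_2$ dually. The duality of Grassmannians gives $\SL_n$-isomorphisms $\tau:A_k\to A'_k$, compatible with products, such that $\tau(x_I)=\pm y_{I'}$. Here $I'$ is the complement of $I$.

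\begin{theorem}\label{thm:castle}
Let $f_u\in A_{d_u}\otimes\C[W]$, $u=1,\dots,l$, be arbitrary non-zero polynomials, and put $f'_u=(\tau\otimes1)f_u$. Then
$$[s]^{\ul d}_{r_2}\cdot B_{\ul m}(\ul f)=[s]^{\ul d}_{r_1}\cdot B_{\ul m}(\ul f').$$
For one polynomial, $b_f(s)[s]^d_{r_2}$ and $b_{f'}(s)[s]^d_{r_1}$ therefore agree up to a constant factor.
\end{theorem}

\begin{proof}
Let $\partial_I$ and $\partial'_J$ denote the minors of the matrices of partial derivatives on $X_1$ and $X_2$. Put $p_r(k)=k(k+1)\cdots(k+r-1)$. With the same signs as in $\tau(x_I)$, we have
\begin{equation}\label{eq:pieri}
p_{r_2}(k)\,\tau\partial_I=\pm p_{r_1}(k)\,\partial'_{I'}\tau\quad\text{on }A_k\qquad(k\ge1).
\end{equation}
This is the comparison made in \cite[Section 2]{L1}. Both sides define $\SL_n$-maps $A_1^*\otimes A_k\to A'_{k-1}$, and such maps form a line by Pieri's rule. The two sides agree on $x_I^k$ by Cayley's identity.

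Take $b\in B_{\ul m}(\ul f)$ and $P$ as in \eqref{eq:bs}, and put $e=\ul d\cdot\ul m$. We may assume that $P$ has character $\det^{-e}$ under $\GL_{r_1}$. By the first fundamental theorem, $\C[X_1\oplus X_1^*]^{\SL_{r_1}}$ is generated by the minors $x_I$, the dual minors $\xi_J$, and the contractions $\sum_i x_{ai}\xi_{bi}$. Moreover, each $x_I\xi_J$ is a determinant of contractions.

By induction on the degree, every operator on $X_1$ of character $\det^{-e}$ is thus a sum of terms $u\,\partial_{I_1}\cdots\partial_{I_e}$ with $u\in U(\mathfrak{gl}_n)$. The centre of $\mathfrak{gl}_n$ acts on $A_{\ul d\cdot\ul s}$ by a linear form in $\ul s$. Hence we may take $P$ to be a sum of terms
$$u\,\partial_{I_1}\cdots\partial_{I_e}\otimes P_0,\qquad u\in U(\mathfrak{sl}_n),\ P_0\in D_W[\ul s].$$
Form $P'$ by replacing each $\partial_I$ with $\pm\partial'_{I'}$ and letting $u$ act on $X_2$. Apply \eqref{eq:pieri} for $k=\ul d\cdot\ul s+e,\dots,\ul d\cdot\ul s+1$. The product of these $p_r(k)$ is $[s]^{\ul d}_r$, so
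$$[s]^{\ul d}_{r_2}\,b(\ul s)\,\ul f'^{\,\ul s}=[s]^{\ul d}_{r_1}\,P'(\ul s)\,\ul f'^{\,\ul s+\ul m}.$$
Write $P'\ul f'^{\,\ul s+\ul m}=h\ul f'^{\,\ul s}$, where $h$ is a polynomial in $\ul s$ with rational functions on $X_2\oplus W$ as coefficients. The equation shows that these coefficients are constant. So $h\in B_{\ul m}(\ul f')$ and $[s]^{\ul d}_{r_2}b=[s]^{\ul d}_{r_1}h$. The other inclusion follows by symmetry.
\end{proof}

\section{Semi-invariants and exceptional sequences}\label{sec:quiv}

Let $Q=(Q_0,Q_1)$ be a quiver with $n$ vertices and without oriented cycles. Nothing is lost by this assumption. If the support of a dimension vector contains an oriented cycle, its trace is a non-constant invariant, and no semi-invariant is multiplicity-free. We put
$$\langle\alpha,\beta\rangle=\sum_{x\in Q_0}\alpha_x\beta_x-\sum_{a\in Q_1}\alpha_{ta}\beta_{ha},\qquad(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle,$$
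and we write $\epsilon_x$ for the standard basis of $\Z^{Q_0}$. The group $\GL(\beta)=\prod_x\GL_{\beta_x}$ acts on the representation space $\Rep(Q,\beta)$. An integral linear form $\chi$ on $\Z^{Q_0}$ is regarded as the character $\prod_x\det(g_x)^{\chi(\epsilon_x)}$.

For representations $V,W$ of dimensions $\alpha,\beta$, the map
$$d^V_W:\bigoplus_x\Hom(V(x),W(x))\to\bigoplus_a\Hom(V(ta),W(ha)),\qquad \phi\mapsto\big(\phi_{ha}V(a)-W(a)\phi_{ta}\big)_a,$$
has kernel $\Hom(V,W)$ and cokernel $\Ext(V,W)$. If $\langle\alpha,\beta\rangle=0$, we have Schofield's semi-invariant $\Delta(V,W)=\det d^V_W$ \cite{scho}. Its character is $\langle\cdot,\beta\rangle$ in $V$ and $-\langle\alpha,\cdot\rangle$ in $W$.

A representation is \emph{exceptional} if it has only scalar endomorphisms and no self-extensions. It is determined by its dimension vector $\gamma$, called a \emph{real Schur root}, and we denote it by $E_\gamma$. The orbit of $E_\gamma^{\oplus c}$ is open. A sequence $(\gamma_1,\dots,\gamma_k)$ of real Schur roots is \emph{exceptional} if
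$$\Hom(E_{\gamma_i},E_{\gamma_j})=0=\Ext(E_{\gamma_i},E_{\gamma_j})\quad\text{for }i<j.$$
We need three known facts.

\begin{itemize}
\item[(E1)] \cite[Lemma 1, Theorem 1]{cb96} Each $E_\gamma$ can be given by integer matrices that define an exceptional representation over every field. The dimensions of $\Hom$ and $\Ext$ between two of them do not depend on the field. We fix such matrices. In an exceptional sequence we then have $\Delta(E_{\gamma_i},E_{\gamma_j})=\pm1$ for $i<j$.
\item[(E2)] \cite{cb93} Every exceptional sequence can be continued to the right to one of length $n$. The latter is a basis of $\Z^{Q_0}$, since its Gram matrix is unitriangular.
\item[(E3)] (Schofield induction, see \cite[Theorem 3.1]{ringel}.) If $E_\gamma$ is not simple, it is a non-simple object of a full, exact, extension-closed abelian subcategory equivalent to the representations of a generalized Kronecker quiver. The dimension vectors of the two simple objects of this subcategory form an exceptional sequence $(\eta,\xi)$.
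\end{itemize}

An \emph{exceptional decomposition} of $\beta$ is an expression $\beta=c_1\gamma_1+\dots+c_k\gamma_k$ with all $c_j\ge1$ and $(\gamma_1,\dots,\gamma_k)$ exceptional. A linear form is \emph{adapted} to it if it vanishes on every $\gamma_j$.

Given such a decomposition, put $E=\bigoplus_jE_{\gamma_j}^{\oplus c_j}$, $\beta'=c_1\gamma_1$ and $\beta''=\beta-\beta'$, and write $E=E'\oplus E''$ accordingly. Let $U_0$ be the base point of $\Gr=\prod_x\Gr(\beta'_x,\beta_x)$. Let $R\subset\Rep(Q,\beta)$ be the space of representations preserving $U_0$. These are block upper triangular, and we denote the diagonal blocks of $W\in R$ by $W',W''$.

The pairs $(U,W)$ such that $W$ preserves $U$ form a vector bundle $Y$ over $\Gr$ with fibre $R$. Near this fibre we use the chart $(u,W)\mapsto(1+u)\cdot(U_0,W)$, where $u$ is strictly block lower triangular.

\begin{lemma}\label{lem:bir}
Over any field, the projection $p:Y\to\Rep(Q,\beta)$ is birational. Its Jacobian at $(0,W)$ is $\pm\Delta(W',W'')$.
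\end{lemma}

\begin{proof}
The two varieties have the same dimension because $\langle\beta',\beta''\rangle=0$. The differential at $(0,W)$ is the identity on $R$, and it induces $d^{W'}_{W''}$ from the space of the $u$ to $\Rep(Q,\beta)/R$. This gives the Jacobian, so $p$ is \'etale at $(U_0,E)$.

Over the algebraic closure, the conditions $U\cong E'$ and $\Hom(E',W/U)=0$ define a dense open subset of $Y$. By dimension, it contains the whole fibre over a general $W$. If $U_1,U_2$ lie in that fibre, then $\Hom(U_1,W/U_2)=0$, so $U_1=U_2$.
\end{proof}

Part (b) of the next lemma uses the stable decomposition studied in \cite{dw}.

\begin{lemma}\label{lem:adapt}
\begin{itemize}
\item[(a)] A non-zero semi-invariant whose character $\chi$ is adapted to an exceptional decomposition is multiplicity-free. It is a multiple of a primitive polynomial $f=f_{\beta,\chi}$ with integer coefficients. We have $f(E)=\pm1$, and
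$$f(W)=\pm f(W'\oplus E'')\,f(E'\oplus W'')\quad\text{for }W\in R.$$
\item[(b)] The characters of any multiplicity-free tuple on $\Rep(Q,\beta)$ are all adapted to some exceptional decomposition. If $\beta$ is prehomogeneous, one can use its canonical decomposition, suitably ordered.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f$ be a semi-invariant of character $\chi$ over any algebraically closed field. Scalars in the first block rescale the off-diagonal block of $W\in R$. They do not change $f$, since $\chi(\beta')=0$. So $f(W)=f(W'\oplus W'')$. Also $f(gE'\oplus W'')=\chi(g)f(E'\oplus W'')$ for $g\in\GL(\beta')$, and $E'$ has a dense orbit.

Since $\GL(\beta)R$ is dense by Lemma \ref{lem:bir}, induction on $k$ shows that $f(E)=0$ implies $f=0$. The same applies to all multiples of $\chi$, which proves multiplicity-freeness. The line of complex semi-invariants of character $\chi$ is defined over $\mathbb Q$. Its primitive integral generator remains non-zero modulo each prime, so its value at $E$ is $\pm1$. The factorization follows from the two identities above.

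(b) Let $f=f_1\cdots f_l$ have character $\chi$. The $\chi$-semistable locus is the affine variety $\{f\ne0\}$, and all its invariant functions are constant. By \cite[Proposition 3.2]{king}, its closed orbit is that of a sum $M=\bigoplus M_j^{\oplus c_j}$ of pairwise non-isomorphic $\chi$-stable representations. Thus $\dim\Hom(M_i,M_j)=\delta_{ij}$.

By Luna's slice theorem \cite{luna}, $\operatorname{Aut}M=\prod\GL_{c_j}$ has only constant invariants on the normal space $\Ext(M,M)$. The latter is a representation space of the quiver with $\dim\Ext(M_i,M_j)$ arrows from $i$ to $j$. This quiver therefore has no loops or oriented cycles. So the $M_j$ are exceptional, and they can be ordered to form an exceptional sequence. As $f_u(M)\ne0$ and scalars on each summand fix $M$, the character of $f_u$ is adapted.

If $\beta$ is prehomogeneous, use the generic representation in place of $M$. Its distinct indecomposable summands can be ordered into an exceptional sequence by \cite[Section 4]{hr}.
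\end{proof}

\section{The product formula}\label{sec:main}

For a real root $\gamma$, let $\sigma_\gamma(\rho)=\rho-(\gamma,\rho)\gamma$ be the reflection. The Weyl group is generated by these maps, and it acts on linear forms by $w\lambda=\lambda\circ w^{-1}$. The set $\Inv(w)$ of positive real roots that $w$ makes negative is finite.

A positive real root $\rho$ lies in $\Inv(\sigma_\gamma)$ exactly when $\rho\le(\gamma,\rho)\gamma$, and then $(\gamma,\rho)>0$. The involution $\rho\mapsto\rho^*=(\gamma,\rho)\gamma-\rho$ splits $\Inv(\sigma_\gamma)\setminus\{\gamma\}$ into \emph{pairs} $\{\rho,\rho^*\}$, and $\langle\gamma,\rho^*\rangle=\langle\rho,\gamma\rangle$. We will see that, for a real Schur root, the set $\Phi(\gamma)$ of \eqref{eq:Phi} contains one root from each pair.

Let $F$ be $\C$ or a non-archimedean local field with ring of integers $\mathcal O$ and residue field $\mathbb F_q$. For $F=\C$, put $|z|=z\bar z$ and let $\mu$ be the Gaussian measure of Section \ref{sec:b}. Otherwise let $|\cdot|$ be the normalized absolute value, and let $\mu$ be the Haar probability measure on $\mathcal O^N$. In the two cases, respectively,
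$$\Gamma_F(s):=\int_F|z|^{s-1}d\mu=\Gamma(s)\qquad\text{or}\qquad\frac{1-q^{-1}}{1-q^{-s}}.$$
For an exceptional decomposition $\beta=\sum_{j=1}^kc_j\gamma_j$ and $0\le j\le k$, define the linear form
$$h_j(\rho)=\sum_{i>j}c_i\langle\rho,\gamma_i\rangle-\sum_{i\le j}c_i\langle\gamma_i,\rho\rangle.$$

\begin{theorem}\label{thm:main}
Let $\ul f$ be any multiplicity-free tuple of semi-invariants on $\Rep(Q,\beta)$, scaled to be primitive integral polynomials, with characters $\ul\chi=(\chi_1,\dots,\chi_l)$. Take any exceptional decomposition $\beta=\sum c_j\gamma_j$ to which these characters are adapted (Lemma \ref{lem:adapt}). For $\rho\in\Phi(\gamma_j)$ we have $\ul\chi(\rho)\in\N^l$ and $0\le h_j(\rho)<h_{j-1}(\rho)$. The $b$-function of several variables is
\begin{equation}\label{eq:mainb}
b_{\ul m}(\ul s)=\prod_{j=1}^k\ \prod_{\rho\in\Phi(\gamma_j)}[s]^{\ul\chi(\rho)}_{h_j(\rho),\,h_{j-1}(\rho)}.
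\end{equation}
Moreover, for every $F$ and every $\ul s\in\N^l$,
\begin{equation}\label{eq:mainZ}
\int_{\Rep(Q,\beta)(F)}|\ul f^{\ul s}|\,d\mu=\prod_{j=1}^k\ \prod_{\rho\in\Phi(\gamma_j)}\ \prod_{i=h_j(\rho)+1}^{h_{j-1}(\rho)}\frac{\Gamma_F(\ul\chi(\rho)\cdot\ul s+i)}{\Gamma_F(i)}.
\end{equation}
\end{theorem}

We will show that the integral and the product both factor along exceptional decompositions, and then compare them by Schofield induction.

For $a\in\N$ put $\G(a)=\prod_{i=1}^a\Gamma_F(i)$ and $\G(-a)=\G(a)^{-1}$. Put $\G(\beta)=\prod_x\G(\beta_x)$. For $\chi$ as in Lemma \ref{lem:adapt}(a), define
$$I(\beta,\chi)=\G(\beta)\int|f_{\beta,\chi}|\,d\mu>0,\qquad\psi_j=\chi+\sum_{i>j}c_i\langle\cdot,\gamma_i\rangle-\sum_{i<j}c_i\langle\gamma_i,\cdot\rangle.$$
Each summand of $\psi_j$ is the character of a non-zero semi-invariant on $\Rep(Q,c_j\gamma_j)$. Indeed, we can restrict $f_{\beta,\chi}$ to the $j$-th block, fixing the other blocks of $E$, and we can use $\Delta(\cdot,E_{\gamma_i})$ and $\Delta(E_{\gamma_i},\cdot)$.

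\begin{lemma}\label{lem:I}
We have $I(\beta,\chi)=\prod_jI(c_j\gamma_j,\psi_j)$.
\end{lemma}

\begin{proof}
Write $f=f_{\beta,\chi}$. Let $K$ be $\prod U(\beta_x)$ or $\prod\GL_{\beta_x}(\mathcal O)$. This group preserves $|f|$ and $\mu$, and it is transitive on $\Gr(F)$. Normalize Haar measure to be $\pi^{-1}d^2z$ in each complex coordinate, and to give $\mathcal O$ volume $1$ otherwise.

Pull the measure $|f|\,d\mu$ back to $Y(F)$ by the birational map $p$, and integrate along the fibres of $Y\to\Gr$. We obtain a $K$-invariant measure on $\Gr(F)$. By Lemma \ref{lem:bir}, its density at $U_0$ with respect to $du$ is $\int_R|f(W)\Delta(W',W'')|\,d\mu$.

The invariant measure on $\Gr(a,a+b)(F)$ with density $1$ at the base point has mass $\G(a)\G(b)/\G(a+b)$. For $F=\C$ this is the usual volume divided by $\pi^{ab}$, and otherwise it is $q^{-ab}\#\Gr(a,a+b)(\mathbb F_q)$. Hence
$$\G(\beta)\int|f|\,d\mu=\G(\beta')\G(\beta'')\int_R|f(W)\Delta(W',W'')|\,d\mu.$$
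Since $E'$ has a dense orbit and $\Delta(E',E'')=\pm1$, we have $\Delta(W',W'')=\pm\Delta(W',E'')\Delta(E',W'')$. Together with Lemma \ref{lem:adapt}(a), this shows that the integrand is the absolute value of the product of
$$f(W'\oplus E'')\Delta(W',E'')\qquad\text{and}\qquad f(E'\oplus W'')\Delta(E',W'').$$
These semi-invariants take the values $\pm1$ at $E'$ and $E''$. Therefore
$$I(\beta,\chi)=I\big(\beta',\chi+\langle\cdot,\beta''\rangle\big)\,I\big(\beta'',\chi-\langle\beta',\cdot\rangle\big),$$
and we conclude by induction on $k$.
\end{proof}

For an integral linear form $\lambda$, and for $\psi$ with $\psi(\gamma)=0$, define
$$C(w,\lambda)=\prod_{\rho\in\Inv(w)}\G(-\lambda(\rho)),\qquad J(c\gamma,\psi)=C\big(\sigma_\gamma,\psi-c\langle\gamma,\cdot\rangle\big).$$
If $\Psi$ contains one root from each pair $\{\rho,\rho^*\}$, then
\begin{equation}\label{eq:J}
J(c\gamma,\psi)=\G(c)\prod_{\rho\in\Psi}\frac{\G\big(\psi(\rho)+c\langle\rho,\gamma\rangle\big)}{\G\big(\psi(\rho)-c\langle\gamma,\rho\rangle\big)}.
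\end{equation}

The element $w$ below is the non-crossing partition of the exceptional sequence (see \cite{hk}).

\begin{lemma}\label{lem:J}
Let $w=\sigma_{\gamma_1}\cdots\sigma_{\gamma_k}$. Then $\prod_jJ(c_j\gamma_j,\psi_j)=C(w,\chi-\langle\beta,\cdot\rangle)$. The element $w$ depends only on the linear span of $\gamma_1,\dots,\gamma_k$.
\end{lemma}

\begin{proof}
We first note that $C(vw,\lambda)=C(v,w\lambda)\,C(w,\lambda)$. Indeed, let $\rho$ be a positive real root. Since $\G(-a)=\G(a)^{-1}$, the factor $\G(-\lambda(\rho))$ occurs in $C(w,\lambda)$ with exponent $\frac12(\sgn\rho-\sgn w\rho)$, and in $C(v,w\lambda)$ with exponent $\frac12(\sgn w\rho-\sgn vw\rho)$. These add up to its exponent in $C(vw,\lambda)$.

Put $\lambda_j=\chi+h_j$, so that $\lambda_j=\psi_j-c_j\langle\gamma_j,\cdot\rangle$ for $j\ge1$. As the sequence is exceptional and $\chi$ is adapted, $\lambda_j(\gamma_j)=-c_j$. Therefore
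$$\sigma_{\gamma_j}\lambda_j=\lambda_j+c_j(\gamma_j,\cdot)=\lambda_{j-1}.$$
The cocycle identity gives $\prod_jC(\sigma_{\gamma_j},\lambda_j)=C(w,\lambda_k)$, which is the first claim.

The same computation is valid for arbitrary rational $c_j$. It shows that
$$w\big(\chi-\langle\beta,\cdot\rangle\big)=\chi+\langle\cdot,\beta\rangle$$
for every $\beta$ in the span $L$ of the $\gamma_j$ and every $\chi$ vanishing on $L$. The Euler form is non-degenerate on $L$, so every linear form can be written as $\chi-\langle\beta,\cdot\rangle$. Thus $L$ determines $w$.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $\gamma$ be a real Schur root and $c\ge1$. Let $\psi$ be the character of a non-zero semi-invariant on $\Rep(Q,c\gamma)$. Then $\Phi(\gamma)$ contains exactly one root from each pair, $\psi\ge0$ on $\Phi(\gamma)$, and $I(c\gamma,\psi)=J(c\gamma,\psi)$ for every $F$.
\end{proposition}

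\begin{proof}
We use induction on $\sum_x\gamma_x$, for all $c$ and $\psi$ at once. If $\gamma$ is simple, then $\Inv(\sigma_\gamma)=\{\gamma\}$ and $I=J=\G(c)$. Suppose that $\gamma$ is not simple.

\emph{Step 1: equality on a cone of characters.} Take $\eta,\xi$ as in (E3). In the Kronecker category, $E_\gamma$ is preprojective or preinjective, and not simple. It therefore has a neighbour $E_{\gamma'}$ of smaller dimension vector in its series, and one of $(\gamma,\gamma')$, $(\gamma',\gamma)$ is exceptional. In these two cases put $\theta_0=\langle\cdot,\gamma'\rangle$ and $\theta_0=-\langle\gamma',\cdot\rangle$, respectively.

Continue $(\eta,\xi)$ to an exceptional sequence $(\eta,\xi,\delta_1,\dots,\delta_{n-2})$, and put $\theta_i=\langle\cdot,\delta_i\rangle$. The sequence stays exceptional when $\eta,\xi$ are replaced by $\gamma,\gamma'$ in the appropriate order, and so it is then again a basis of $\Z^{Q_0}$. The matrix of values of $\theta_0,\dots,\theta_{n-2}$ on $\gamma',\delta_1,\dots,\delta_{n-2}$ is triangular with diagonal entries $\pm1$. So the $\theta_i$ form a basis of the lattice of forms vanishing on $\gamma$.

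Let $a_0,\dots,a_{n-2}$ be positive integers, and put
$$\beta=c\gamma+a_0\gamma',\qquad\chi=\sum_{i\ge1}a_i\theta_i.$$
Then $\chi$ is the character of the non-zero semi-invariant $\Delta(\cdot,\bigoplus_{i\ge1}E_{\delta_i}^{\oplus a_i})$ on $\Rep(Q,\beta)$. The vector $\beta$ has two exceptional decompositions, one into $\gamma,\gamma'$ and one into $\eta,\xi$. They have the same span, and $\chi$ is adapted to both.

By Lemma \ref{lem:I}, the two resulting products of factors $I$ are equal. By Lemma \ref{lem:J}, the two products of factors $J$ are equal. By induction, $I=J$ for the factors belonging to $\gamma',\eta,\xi$. All factors are positive, so $I=J$ for the remaining one. Its character is $\chi+a_0\theta_0$. Thus
\begin{equation}\label{eq:cone}
I\Big(c\gamma,\sum_{i\ge0}a_i\theta_i\Big)=J\Big(c\gamma,\sum_{i\ge0}a_i\theta_i\Big)\quad\text{whenever all }a_i\ge1.
\end{equation}

\emph{Step 2: signs.} No root in $\Inv(\sigma_\gamma)\setminus\{\gamma\}$ is proportional to $\gamma$. So we can choose $\theta=\sum a_i\theta_i$, with all $a_i\ge1$, that vanishes on none of these roots. Let $\Psi$ consist of those on which $\theta$ is positive. It contains one root from each pair.

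For any $\psi$ as in the statement, \eqref{eq:cone} applies to $\psi+t\theta$ for all large integers $t$. By \eqref{eq:J}, for such $t$ we have
\begin{equation}\label{eq:ray}
I(c\gamma,\psi+t\theta)=\G(c)\prod_{\rho\in\Psi}\ \prod_{i=1-c\langle\gamma,\rho\rangle}^{c\langle\rho,\gamma\rangle}\Gamma_F\big(\psi(\rho)+t\theta(\rho)+i\big).
\end{equation}
Each inner range is non-empty, since $(\gamma,\rho)>0$.

By Gauss's lemma, $f_{c\gamma,\psi+t\theta}=\pm f_{c\gamma,\psi}f_{c\gamma,\theta}^t$. Take $F=\C$. By Lemma \ref{lem:gauss}, the ratio $I(c\gamma,\psi+(t+1)\theta)/I(c\gamma,\psi+t\theta)$ is a polynomial in $t$ that is positive on $\N$. By \eqref{eq:ray}, this polynomial is
\begin{equation}\label{eq:poly}
\prod_{\rho\in\Psi}\ \prod_i\ \prod_{e=0}^{\theta(\rho)-1}\big(\psi(\rho)+i+t\theta(\rho)+e\big).
\end{equation}
As $t$ runs through $\N$, the numbers $t\theta(\rho)+e$ cover $\N$. Hence $\psi(\rho)+i>0$ for every $i$ in the range, that is, $\psi(\rho)\ge c\langle\gamma,\rho\rangle$.

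Applying this to the zero character gives $\langle\gamma,\rho\rangle\le0$. Applying it to large multiples of $\psi$ gives $\psi(\rho)\ge0$. Also $\langle\gamma,\rho^*\rangle=(\gamma,\rho)-\langle\gamma,\rho\rangle>0$ and $\langle\gamma,\gamma\rangle=1$. Therefore $\Psi=\Phi(\gamma)$.

\emph{Step 3: equality for all characters.} By Step 2, the right side of \eqref{eq:ray} is defined and equals $J(c\gamma,\psi+t\theta)$ for every $t\in\N$. For $F=\C$, the ratio of consecutive values of either side is \eqref{eq:poly} for all $t\in\N$. So the equality descends from large $t$ to $t=0$.

For non-archimedean $F$, both sides are power series in $q^{-t}$ that converge absolutely on the closed unit disc. They agree at a sequence of points tending to $0$, so they are identical. Now take $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:iso}, the following forms are non-negative on $\Phi(\gamma_j)$: each $\chi_u$, the forms $\langle\cdot,\gamma_i\rangle$ for $i>j$, and the forms $-\langle\gamma_i,\cdot\rangle$ for $i<j$. The same holds for $-\langle\gamma_j,\cdot\rangle$ by definition. Also $h_{j-1}(\rho)-h_j(\rho)=c_j(\gamma_j,\rho)>0$. This proves the inequalities.

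Put $\chi=\sum s_u\chi_u$, so that $f_{\beta,\chi}=\pm\ul f^{\ul s}$. Lemma \ref{lem:I}, Proposition \ref{prop:iso} and \eqref{eq:J} give
$$\G(\beta)\int|\ul f^{\ul s}|\,d\mu=\prod_{j=1}^k\G(c_j)\prod_{\rho\in\Phi(\gamma_j)}\frac{\G(\chi(\rho)+h_{j-1}(\rho))}{\G(\chi(\rho)+h_j(\rho))}.$$
Dividing by the case $\ul s=0$ gives \eqref{eq:mainZ}. For $F=\C$ the integral is $\|\ul f^{\ul s}\|^2$, so Lemma \ref{lem:gauss} gives \eqref{eq:mainb}.
\end{proof}

\begin{remark}
Without the multiplicity-free hypothesis there can be no formula in terms of $Q$, $\beta$ and $\chi$ alone. On a generalized Kronecker quiver with $\beta=(1,1)$, all forms of a given degree are semi-invariants of the same character.
\end{remark}

\begin{remark}\label{rem:compute}
The set $\Phi(\gamma)$ is easy to list. Write $\sigma_x=\sigma_{\epsilon_x}$. If $\gamma\ne\epsilon_x$ and $(\gamma,\epsilon_x)>0$, then $\sigma_\gamma\epsilon_x$ and $\sigma_x\sigma_\gamma\epsilon_x$ are negative. So conjugation by $\sigma_x$ shortens $\sigma_\gamma$ by $2$. Lower $\gamma$ to a simple root by such steps, at vertices $x_1,x_2,\dots$ that need not be sinks or sources. Then the roots $\sigma_{x_1}\cdots\sigma_{x_{i-1}}\epsilon_{x_i}$ represent the pairs. From each pair keep the root with $\langle\gamma,\rho\rangle\le0$.
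\end{remark}

\begin{example}
For $1\to2\to3$ and $\beta=(a,b,a)$ with $b>a$, take $\gamma_1=(1,1,1)$ and $\gamma_2=\epsilon_2$. Then $\Phi(\gamma_1)=\{\epsilon_3,\epsilon_2+\epsilon_3\}$, and $h_1$ takes the values $0$ and $b-a$ on it. For the determinant of the composite map we recover $[s]_a[s]_{b-a,b}$, as in \cite{sugi}.
\end{example}

\begin{example}
For a real Schur root $\gamma$, the discriminant on $\Rep(Q,\gamma)$ is the determinant of the infinitesimal action of $\GL(\gamma)/\C^\times$. Its character is $\langle\cdot,\gamma\rangle-\langle\gamma,\cdot\rangle$. Its $b$-function is therefore
$$\prod_{\rho\in\Phi(\gamma)}[s]^{a_\rho+b_\rho}_{b_\rho,\,a_\rho},\qquad a_\rho=\langle\rho,\gamma\rangle,\quad b_\rho=-\langle\gamma,\rho\rangle.$$
This covers all quiver linear free divisors. The roots of each factor are symmetric about $-1$, in agreement with \cite{gs}.
\end{example}

\begin{example}\label{ex:wild}
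We complete the last example of \cite{L1}. The quiver has sources $1,\dots,5$, each joined by one arrow to a sink $z$. The dimension vector is $c\gamma$ with $\gamma=(8,3,3,3,3;9)$. The five fundamental semi-invariants have characters
$$\chi_u(\rho)=\rho_z+\rho_{u+1}-\sum_{i=2}^5\rho_i\quad(1\le u\le4),\qquad\chi_5(\rho)=4\rho_z-3\rho_1-\sum_{i=2}^5\rho_i.$$
Remark \ref{rem:compute}, with the vertices $1,z,2,3,4,5,z,1,2,3,4,5$, gives twelve roots. Each starred row below stands for four of them, obtained by permuting the vertices $2,\dots,5$.
$$\begin{array}{l|c|c|c}
\rho&-\langle\gamma,\rho\rangle&\langle\rho,\gamma\rangle&\ul\chi(\rho)\\ \hline
(55,21,21,21,21;63)&1&8&(0,0,0,0,3)\\
(1,0,0,0,0;1)&3&8&(1,1,1,1,1)\\
(1,1,0,0,0;1)\ \star&0&2&(1,0,0,0,0)\\
(21,8,8,8,8;24)&0&3&(0,0,0,0,1)\\
(3,1,1,1,1;4)&8&9&(1,1,1,1,3)\\
(6,3,2,2,2;7)\ \star&2&3&(1,0,0,0,1)
\end{array}$$
With $\ul e_1,\dots,\ul e_5$ the unit vectors, the $b$-function of five variables is
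$$b_{\ul m}(\ul s)=[s]^{3\ul e_5}_{c,8c}\,[s]^{1,1,1,1,1}_{3c,8c}\,[s]^{\ul e_5}_{3c}\,[s]^{1,1,1,1,3}_{8c,9c}\prod_{u=1}^4[s]^{\ul e_u}_{2c}\,[s]^{\ul e_u+\ul e_5}_{2c,3c}.$$
As a check, $f_1$ is a generic determinant of size $9c$, and the formula specializes for it to $[s]_{2c}[s]_{2c,3c}[s]_{3c,8c}[s]_{8c,9c}=[s]_{9c}$.
\end{example}

\section{Zeta functions and zero sets}\label{sec:app}

We keep the notation of Theorem \ref{thm:main}. Let $\mathcal T$ be the set of triples $\nu=(j,\rho,i)$ indexing the product \eqref{eq:mainZ}. Write $i_\nu=i$ and $\ul d_\nu=\ul\chi(\rho)$, and let $N=\dim\Rep(Q,\beta)$. For non-archimedean $F$, both sides of \eqref{eq:mainZ} are power series in the $q^{-s_u}$ that agree for $\ul s\in\N^l$. Hence the Igusa zeta function is
\begin{equation}\label{eq:igusa}
\int_{\mathcal O^N}\prod_u|f_u|^{s_u}\,d\mu=\prod_{\nu\in\mathcal T}\frac{1-q^{-i_\nu}}{1-q^{-i_\nu-\ul d_\nu\cdot\ul s}}\qquad(\operatorname{Re}s_u\ge0).
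\end{equation}

\begin{corollary}
Let $f$ be a primitive integral multiplicity-free semi-invariant of a quiver, and let $F$ be any non-archimedean local field. If $s_0$ is a pole of order $e$ of $\int_{\mathcal O^N}|f|^sd\mu$, then $\operatorname{Re}s_0$ is a root of $b_f$ of multiplicity at least $e$.
\end{corollary}

\begin{proof}
At least $e$ triples satisfy $d_\nu\operatorname{Re}s_0+i_\nu=0$. Each of them contributes a factor $d_\nu s+i_\nu$ to \eqref{eq:mainb}.
\end{proof}

This is the strong monodromy conjecture, with multiplicities, for these integrals. We do not treat other test functions or twists by characters.

For zero sets we use Musta\c{t}\u{a}'s theorem \cite[Theorem 0.1]{mus}: an irreducible, reduced, locally complete intersection variety has rational singularities if and only if all its jet schemes are irreducible. Combining it with point counts is an idea we take from \cite{aa}.

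\begin{theorem}\label{thm:rat}
Assume that $f_1,\dots,f_l$ are irreducible and pairwise non-proportional, and put $\chi=\chi_1+\dots+\chi_l$. The scheme $X=\{f_1=\dots=f_l=0\}$ is a reduced complete intersection of codimension $l$ with rational singularities if and only if
\begin{equation}\label{eq:crit}
h_j(\rho)=0\quad\text{or}\quad h_j(\rho)\ge\chi(\rho)\qquad\text{for all $j$ and all }\rho\in\Phi(\gamma_j).
\end{equation}
\end{theorem}

\begin{proof}
For $r\ge1$, let $X_r\subset\mathbb A^{rN}$ be the jet scheme parametrizing the points of $X$ modulo $t^r$. Take $F=\mathbb F_q((t))$. Formula \eqref{eq:igusa} says that the vector of valuations of $f_1,\dots,f_l$ is distributed as $\sum y_\nu\ul d_\nu$. Here the $y_\nu$ are independent, and $y_\nu$ takes the value $y\in\N$ with probability $(1-q^{-i_\nu})q^{-i_\nu y}$.

Let $e_r$ be the minimum of $\sum i_\nu y_\nu$ over the $y\in\N^{\mathcal T}$ with $\sum y_\nu\ul d_\nu\ge(r,\dots,r)$. Let $a_r$ be the number of minimizers. Then, for all prime powers $q$,
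$$\#X_r(\mathbb F_q)=a_r\,q^{rN-e_r}\big(1+O(q^{-1})\big).$$
By spreading out and the Lang--Weil estimates, the complex scheme $X_r$ has codimension $e_r$ and exactly $a_r$ components of maximal dimension. The same holds for every subtuple of $\ul f$.

For a single $f_u$ we have $e_1=a_1=1$. So there is exactly one triple $\nu_u$ such that $i_{\nu_u}=1$ and the $u$-th entry of $\ul d_{\nu_u}$ is non-zero. The hypersurface $f_u=0$ is generically smooth, so it has $e_2\ge2$, and this entry must be $1$. Any two of the $f_u$ have $e_1=2$, so the other entries are $0$. Thus $\ul d_{\nu_u}$ is the $u$-th unit vector, and every other triple with $i_\nu=1$ has $\ul d_\nu=0$.

Write $|\ul d|$ for the sum of the entries of $\ul d$. It follows that \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:crit2}
i_\nu>|\ul d_\nu|\quad\text{for all }\nu\notin\{\nu_1,\dots,\nu_l\}.
\end{equation}

Suppose that \eqref{eq:crit2} holds. Every admissible $y$ satisfies $\sum i_\nu y_\nu\ge\sum|\ul d_\nu|y_\nu\ge rl$. Equality holds throughout only when each $y_{\nu_u}=r$ and all other entries vanish. So $e_r=rl$ and $a_r=1$. Since $X_r$ is cut out by $rl$ equations, it is irreducible.

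In particular, $X$ is an irreducible complete intersection and $\dim X_2=2\dim X$. Thus $X$ is generically smooth, and hence reduced. By Musta\c{t}\u{a}'s theorem it has rational singularities.

Now suppose that some $\nu$ violates \eqref{eq:crit2}. For large $r$, take $y_\nu=1$ and $y_{\nu_u}=r-d_{\nu,u}$, with all other entries zero. This is a second admissible vector with $\sum i_\nu y_\nu\le rl$. So $e_r<rl$ or $a_r\ge2$.

If $X$ had the stated properties, it would be a normal cone, and hence irreducible. Musta\c{t}\u{a}'s theorem would then make $X_r$ irreducible of codimension $rl$, a contradiction.
\end{proof}

\begin{corollary}
Let $\gamma_1,\dots,\gamma_k$ be distinct real Schur roots with $\Ext(E_{\gamma_i},E_{\gamma_j})=0$ for all $i,j$. Let $\chi$ be the sum of the characters of the fundamental semi-invariants on $\Rep(Q,\sum\gamma_j)$. Suppose that every $c_i\ge1$ satisfies
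$$c_i\ge\chi(\rho)\quad\text{for all }\rho\in\Phi(\gamma_1)\cup\dots\cup\Phi(\gamma_k).$$
Then the nullcone in $\Rep(Q,\sum c_i\gamma_i)$ is a reduced complete intersection with rational singularities. So is the zero set of any collection of fundamental semi-invariants.
\end{corollary}

\begin{proof}
We may replace $Q$ by the support of $\sum\gamma_j$. By \cite[Theorem 4.3]{scho}, the fundamental semi-invariants are the $\Delta(\cdot,S)$, where $S$ runs through the simple objects of the right perpendicular category of $\bigoplus E_{\gamma_j}$. Their characters therefore do not depend on the $c_i$.

Order the $\gamma_j$ into an exceptional sequence. The proof of Theorem \ref{thm:main} shows that, for $\rho\in\Phi(\gamma_j)$, the number $h_j(\rho)$ is a combination of the $c_i$ with coefficients in $\N$. So it is either $0$ or at least $\min_ic_i$, and \eqref{eq:crit} holds.
\end{proof}

In Example \ref{ex:wild}, the table shows that the nullcone is a reduced complete intersection with rational singularities exactly when $c\ge3$.

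\end{document}
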